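\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ps}{p^{\sharp}}
\newcommand{\lp}{\mathfrak{l}_p}
\newcommand{\mult}{\mathfrak{m}_p}

\title[Commuting tuples in quasi-Banach Schatten spaces]{Lipschitz estimates for commuting tuples in quasi-Banach Schatten spaces through wavelets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $d \geq 1$ and $0<p<1$. We prove that there is a constant $C>0$ such that for every $f$ in the Besov space $B^{1/p}_{\infty,p}(\R^d)$ and all $d$-tuples $A,B$ of commuting self-adjoint contractions,
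\[
\Vert f(A)-f(B) \Vert_{S_p} \leq C \Vert f \Vert_{B^{1/p}_{\infty,p}} \max_{1 \leq l \leq d} \Vert A_l-B_l \Vert_{S_p}.
\]
Thus the smoothness that Peller found for one operator suffices for any number of operators. More generally, for $\frac{p}{1-p} \leq a \leq \infty$ the largest space $B^s_{a,b}(\R^d)$ with such an estimate has $s=\frac1p+\frac{d-1}{a}$ and $b=p$. For $d(1-p)>2$ we also show that the estimate cannot be obtained by writing $f(A)-f(B)$ in terms of Schur multipliers of $S_p$.
\end{abstract}

\maketitle

\section{Introduction}

The behaviour of $f(A)$ under perturbations of a self-adjoint operator $A$ has been studied since the work of Daletskii and Krein. Birman and Solomyak gave the subject its main tool, the double operator integral, which presents $f(A)-f(B)$ as the image of $A-B$ under a Schur multiplier (see \cite{BS}). The smoothness required of $f$ depends on the norm that measures the perturbation. In the Schatten class $S_p$ with $1<p<\infty$ every Lipschitz function satisfies a Lipschitz estimate \cite{PS}. For $p=1,\infty$ this is false, and the standard sufficient condition is Peller's $f \in \dot B^1_{\infty,1}$ \cite{Peller90}. We refer to \cite{APsurvey} for the history.

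Our subject is the same problem in several variables. By a \emph{tuple} we mean a family $A=(A_1,\ldots,A_d)$ of commuting bounded self-adjoint operators. A continuous function $f$ is called \emph{$S_p$-Lipschitz on $K \subseteq \R^d$} if there is $C>0$ such that
\begin{equation}\label{Eqn=Lip}
\Vert f(A)-f(B) \Vert_p \leq C \max_{1 \leq l \leq d} \Vert A_l-B_l \Vert_p
\end{equation}
for all tuples $A,B$ with joint spectra in $K$. The case $d=2$ is that of normal operators. The question is how smooth $f$ has to be for \eqref{Eqn=Lip} to hold.

In the Banach range the answer does not depend on $d$. For $1<p<\infty$ Lipschitz continuity is enough, by Kissin, Potapov, Shulman and Sukochev \cite{KPSS}, and a weak type endpoint estimate was proved in \cite{CSZ}. For $p=1,\infty$ the condition $f \in \dot B^1_{\infty,1}(\R^d)$ suffices for Lipschitz $f$. This is due to Aleksandrov, Peller, Potapov and Sukochev \cite{APPS} for $d=2$, and to Nazarov and Peller \cite{NP} for all $d$. These results rest on a representation
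\begin{equation}\label{Eqn=Rep}
f(x)-f(y)=\sum_{l=1}^d (x_l-y_l) \Phi_l(x,y),
\end{equation}
in which the $\Phi_l$ are Schur multipliers and take over the role of the divided difference.

For $0<p<1$ the known results concern one variable. Put $\ps=\frac{p}{1-p}$. Peller \cite{Peller87} showed that for unitary operators $f \in B^{1/p}_{\infty,p}(\T)$ is sufficient and $f \in B^{1/p}_{p,p}(\T)$ is necessary. McDonald and Sukochev \cite{MS} brought in wavelets and proved that Lipschitz functions in $\dot B^{1/p}_{\ps,p}(\R)$ are $S_p$-Lipschitz on $\R$. They also showed that nonconstant periodic functions are not. Caspers and Huisman \cite{CH} then obtained estimates for higher order divided differences.

This leaves open the case $d \geq 2$, $p<1$, for which we know of no earlier result. The recent work \cite{Peller26, AP26} on functions of two operators also concerns $p \geq 1$. The usual reduction to rank one perturbations is not available here, since it destroys commutativity. One might moreover expect the dimension to matter, because a wavelet expansion has about $N^d$ terms at scale $1/N$ and the triangle inequality in $S_p$ charges for their number.

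\vspace{0.3cm}

Our main result is the following (see Theorems \ref{Thm=Main} and \ref{Thm=Sharp}).

\begin{theorem}\label{Thm=Intro}
Let $d \geq 1$, $0<p<1$ and $\ps \leq a \leq \infty$, and set
\[
s_a=\frac1p+\frac{d-1}{a}.
\]
Let $s>0$ and $0<b \leq \infty$. Every continuous $f \in B^s_{a,b}(\R^d)$ is $S_p$-Lipschitz on $[-1,1]^d$ if and only if $s>s_a$, or $s=s_a$ and $b \leq p$. In that case \eqref{Eqn=Lip} holds with $C$ a constant multiple of $\Vert f \Vert_{B^s_{a,b}}$.
\end{theorem}

For $a=\infty$ the optimal space is $B^{1/p}_{\infty,p}(\R^d)$ in every dimension. It follows that Peller's theorem holds for commuting unitaries with no extra smoothness (Corollary \ref{Cor=Torus}). At the other end, $a=\ps$, the restriction on the spectra can be dropped. This gives the theorem of McDonald and Sukochev in several variables (Theorem \ref{Thm=Main}(2)).

For $d=1$ the $S_p$-Lipschitz property is equivalent to a Schur multiplier condition on the divided difference \cite{MS}. For the operator norm and $d=2$ it is equivalent to the existence of a representation \eqref{Eqn=Rep} by Schur multipliers \cite{APsurvey}. Our second result shows that this principle fails for $p<1$ (see Section \ref{Sect=NoSchur}).

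\begin{theorem}\label{Thm=NoSchur}
Let $0<p<1$ and $0<s<\frac{d}{2\ps}$. There is a compactly supported $f \in B^s_{\infty,\infty}(\R^d)$ that has no representation \eqref{Eqn=Rep} on $[-1,1]^d$ by Schur multipliers of $S_p$. If $d(1-p)>2$, then $f$ can be chosen $S_p$-Lipschitz on $[-1,1]^d$.
\end{theorem}

The starting point of the proof of Theorem \ref{Thm=Intro} is the scheme of \cite{CH}, which in turn builds on \cite{MS}. One expands $f$ in compactly supported wavelets and treats each level separately. A level is split into a block diagonal part, which is summed with H\"older's inequality, and an off-diagonal part, in which the order of the divided difference drops by one. We carry this out for tuples in Proposition \ref{Prop=Local}. It bounds a level by the $\ell^{\ps}$-norm of all its $N^d$ coefficients, which for $a=\infty$ would cost smoothness $1+d/\ps$.

The new point is that only the $N$ largest coefficients matter (Theorem \ref{Thm=Level}). We first prove an estimate on average over the lattice translates of a function. This is a transference argument in the spirit of \cite{CW}, and it uses what is known in wavelet theory as the polyphase matrix. We then remove the average by writing a wavelet level as a product of two random levels with translation invariant laws. The device of splitting a fixed object into two random ones is familiar from self-correction in computer science \cite{BLR}. It applies because a wavelet level consists of translates of a single function.

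\vspace{0.3cm}

\noindent {\bf Contents.} Section \ref{Sect=Prelim} fixes notation and states the results we cite. Section \ref{Sect=Wavelet} proves the estimate for one wavelet level, and Section \ref{Sect=Main} sums the levels. The two negative results are in Section \ref{Sect=Lower}. Section \ref{Sect=Discussion} lists what remains open.

\section{Preliminaries}\label{Sect=Prelim}

\subsection{General notation}
Throughout, $d \geq 1$ and $0<p<1$ are fixed. We have $\frac{1}{\ps}=\frac1p-1$. We also fix an integer $m$ with
\[
mp>d+1.
\]
For $x \in \R^d$ we write $\vert x \vert=\max_l \vert x_l \vert$. The symbol $\preceq$ denotes an inequality up to a constant. The constant may depend on $d,p,m$, on Besov exponents and on fixed bump functions. It never depends on operators, on coefficient sequences or on the integers $N,J,j$. For $\phi \in C_c(\R^d)$ and a bounded sequence $\alpha=(\alpha_k)_{k \in \Z^d}$ we put
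\[
\phi_\alpha(x)=\sum_{k \in \Z^d} \alpha_k \phi(x-k).
\]

\subsection{Schatten classes}
Let $\mu_0(x) \geq \mu_1(x) \geq \ldots$ be the singular values of an operator $x$ on a complex Hilbert space, and $\Vert x \Vert_p^p=\sum_n \mu_n(x)^p$. If $x=\sum_n x_n$ converges in operator norm, then
\begin{equation}\label{Eqn=Triangle}
\Vert x \Vert_p^p \leq \sum_n \Vert x_n \Vert_p^p.
\end{equation}
Equality holds for direct sums. We also use $\Vert yxz \Vert_p \leq \Vert y \Vert \Vert x \Vert_p \Vert z \Vert$ and the H\"older inequality $\Vert xy \Vert_p \leq \Vert x \Vert_{\ps} \Vert y \Vert_1$. By the Schmidt decomposition and \eqref{Eqn=Triangle}, the norm of a bounded linear map on $S_p$ can be tested on the rank one operators $\xi\eta^*$.

\subsection{Commutators}
For a tuple $A$ and a bounded operator $X$ set
\[
D(A,X)=\Big( \sum_{l=1}^d \Vert [A_l,X] \Vert_p^p \Big)^{1/p}.
\]

\begin{definition}
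For $f \in C(\R^d)$ let $\Vert f \Vert_{\lp} \in [0,\infty]$ be the least constant such that $\Vert [f(A),X] \Vert_p \leq \Vert f \Vert_{\lp} D(A,X)$ for all $A,X$ with $D(A,X)<\infty$.
\end{definition}

The quantity $\Vert \cdot \Vert_{\lp}^p$ is subadditive, and
\begin{equation}\label{Eqn=Scale}
\Vert f(\lambda \cdot - c) \Vert_{\lp}=\lambda \Vert f \Vert_{\lp}, \qquad \lambda>0, \; c \in \R^d.
\end{equation}
Commutator estimates imply Lipschitz estimates. Indeed, for $X=\left(\begin{smallmatrix} 0&1\\0&0 \end{smallmatrix}\right)$ we have
\begin{equation}\label{Eqn=TwoByTwo}
[f(A \oplus B),X]=\begin{pmatrix} 0&f(A)-f(B)\\0&0 \end{pmatrix}.
\end{equation}
Taking $A$ and $B$ to be scalars gives $\vert f(x)-f(y) \vert \preceq \Vert f \Vert_{\lp} \vert x-y \vert$.

We use the notation $D(U,X)$ also for commuting unitaries $U=(U_1,\ldots,U_d)$, and write $U^\gamma=U_1^{\gamma_1} \cdots U_d^{\gamma_d}$. The Leibniz rule and \eqref{Eqn=Triangle} give
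\begin{equation}\label{Eqn=Power}
\Vert [U^\gamma,X] \Vert_p^p \leq \vert \gamma \vert D(U,X)^p, \qquad \gamma \in \Z^d.
\end{equation}
A function $h \in C^m(\T^d)$ has $\vert \widehat h(\gamma) \vert \preceq_h (1+\vert \gamma \vert)^{-m}$. Since $mp>d+1$, summing its Fourier series yields
\begin{equation}\label{Eqn=Smooth}
\Vert [h(U),X] \Vert_p \preceq_h D(U,X).
\end{equation}

\subsection{Besov spaces and wavelets}
We write $B^s_{a,b}$ and $\dot B^s_{a,b}$ for the inhomogeneous and the homogeneous Besov space. Fix a real Daubechies scaling function $w_0$ and wavelet $w_1$ in $C^m_c(\R)$ \cite{Daubechies}, with $\sum_{k \in \Z} w_0(\cdot-k)=1$. For $e \in \{0,1\}^d$ let $\psi^e(x)=\prod_l w_{e_l}(x_l)$. For a uniformly continuous $f$ on $\R^d$ put
\[
\alpha^e_{j,k}=2^{jd} \int_{\R^d} f(x) \psi^e(2^jx-k) \, dx, \qquad j \in \Z, \; k \in \Z^d,
\]
and
\[
\Pi_jf=\sum_k \alpha^0_{j,k} \psi^0(2^j \cdot-k), \qquad f_j=\sum_{e \neq 0} \sum_k \alpha^e_{j,k} \psi^e(2^j \cdot-k).
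\]
Then for every integer $J$, with uniform convergence,
\begin{equation}\label{Eqn=Expansion}
f=\Pi_{-J}f+\sum_{j \geq -J} f_j.
\end{equation}
Let $\alpha_j$ denote the family $(\alpha^e_{j,k})_{e \neq 0, k \in \Z^d}$.

\begin{theorem}[{\cite[Theorem 1.20]{Triebel}, \cite[Theorem 7.20]{FJW}}]\label{Thm=Besov}
Let $0<a,b \leq \infty$ and $d \max(\frac1a-1,0)<s<m$, and let $f$ be uniformly continuous. Then $\Vert f \Vert_{B^s_{a,b}}$ is equivalent to
\[
\Vert (\alpha^0_{0,k})_k \Vert_{a}+\big\Vert \big( 2^{j(s-d/a)} \Vert \alpha_j \Vert_a \big)_{j \geq 0} \big\Vert_{b},
\]
where both sides may be infinite. If $f$ is Lipschitz, then
\[
\big\Vert \big( 2^{j(s-d/a)} \Vert \alpha_j \Vert_a \big)_{j \in \Z} \big\Vert_{b} \preceq \Vert f \Vert_{\dot B^s_{a,b}}.
\]
\end{theorem}

For $a \geq \ps$ we have $d/a+1 \leq s_a \leq d/p<m$, so the theorem applies with $s=s_a$.

\subsection{Schur multipliers}
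Let $\Phi$ be a function on $K \times K$. We let $\Vert \Phi \Vert_{\mult}$ be the supremum, over finite $\Gamma \subseteq K$, of the norm of entrywise multiplication by $\Phi$ on $S_p(\ell^2(\Gamma))$. If it is finite, $\Phi$ is a \emph{Schur multiplier of $S_p$}. Testing on matrix units gives $\vert \Phi \vert \leq \Vert \Phi \Vert_{\mult}$.

\subsection{Peller's necessary condition}
The following result is used only in Theorem \ref{Thm=Sharp}.

\begin{theorem}[{\cite[Theorem 3]{Peller87}}]\label{Thm=Peller}
Let $g \in C(\T)$ and suppose that $\Vert g(U)-g(V) \Vert_p \leq C \Vert U-V \Vert_p$ for all unitaries $U,V$. Then $g \in B^{1/p}_{p,p}(\T)$.
\end{theorem}

\section{Wavelet estimates}\label{Sect=Wavelet}

In this section we estimate $\Vert \phi_\alpha \Vert_{\lp}$ in two ways, by the $\ell^{\ps}$-norm and by the $\ell^\infty$-norm of $\alpha$. The two bounds are combined in Theorem \ref{Thm=Level}.

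\subsection{A single wavelet}
As in \cite{CH}, one wavelet is handled by the Cayley transform.

\begin{lemma}\label{Lem=Bump}
If $\phi \in C^m_c(\R^d)$, then $\Vert \phi \Vert_{\lp}<\infty$.
\end{lemma}

\begin{proof}
Put $U_l=(A_l-i)(A_l+i)^{-1}$. These are commuting unitaries, and
\[
[U_l,X]=2i(A_l+i)^{-1}[A_l,X](A_l+i)^{-1}.
\]
Hence $D(U,X) \leq 2D(A,X)$. As $\phi$ has compact support, $\phi(A)=h(U)$ for a function $h \in C^m(\T^d)$ that depends only on $\phi$. Now apply \eqref{Eqn=Smooth}.
\end{proof}

\subsection{Block diagonal and off-diagonal parts}
The next proposition is the version for tuples of the splitting in \cite{MS,CH}. The factorisation through a diagonal operator in $S_{\ps}$ at the end of the proof goes back to \cite{MS}.

\begin{proposition}\label{Prop=Local}
Let $L \geq 1$ and $g=\sum_{k \in \Z^d} g_k$, where $g_k$ is continuous and supported in $k+[-L,L]^d$. Then
\[
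\Vert g \Vert_{\lp} \preceq_L \Big( \sum_k \Vert g_k \Vert_{\lp}^{\ps} \Big)^{1/\ps}.
\]
\end{proposition}

\begin{proof}
Fix $A$ and $X$ with $D(A,X)<\infty$. Write $V_l=[A_l,X]$ and $\lambda_k=\Vert g_k \Vert_{\lp}$. The support condition gives $\Vert g_k \Vert_\infty \preceq \lambda_k$. Since $A$ is bounded, we may assume that only finitely many $g_k$ are nonzero, and we sum over those only.

Choose $\chi \in C_c^\infty((-L-3,L+3)^d)$ with $0 \leq \chi \leq 1$ and $\chi=1$ on $[-L-2,L+2]^d$. Put $\chi_k=\chi(\cdot-k)$ and fix an integer $M \geq 2L+7$. By subadditivity we may treat the cosets of $M\Z^d$ separately. So we assume that $k$ runs through one coset, and then the $\chi_k$ have disjoint supports.

Take $\rho \in C_c^\infty((-1,1)^d)$ with $\rho(0)=1$, and write $\rho(u)=\int r(t)e^{it \cdot u}dt$ with $r$ a Schwartz function. Set
\[
\theta_t(Y)=e^{it \cdot A}Ye^{-it \cdot A}, \qquad X_0=\int_{\R^d} r(t) \theta_t(X) \, dt.
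\]
We have $\int r=1$ and $\theta_t(X)-X=i\sum_l t_l \int_0^1 \theta_{vt}(V_l) \, dv$. Therefore
\begin{equation}\label{Eqn=Far}
X-X_0=\sum_{l=1}^d \int_{\R^d} \theta_t(V_l) \, d\nu_l(t),
\end{equation}
where $\nu_l$ is the image of $-it_lr(t) \, dt \, dv$ under $(t,v) \mapsto vt$. In particular $\int (1+\vert t \vert)^m d\vert \nu_l \vert<\infty$.

\emph{The block diagonal part.} Suppose that $\Phi(x,y)=\int e^{i(t \cdot x+t' \cdot y)}d\nu(t,t')$ for a finite measure $\nu$. The operator $\int e^{it \cdot A}Xe^{it' \cdot A}d\nu(t,t')$ is then determined by its symbol $\Phi$. The symbol of $X_0$ is $\rho(x-y)$, and multiplying on the left or right by a test function of $A$ multiplies the symbol by that function of $x$ or $y$.

Let $\chi_k'$ be smooth, equal to $1$ on $k+[-L,L]^d$ and supported in $k+[-L-1,L+1]^d$. Then $\chi'_k(x)\rho(x-y)(1-\chi_k(y))=0$, and the same holds with the roles of the two cutoffs exchanged. Since $g_k=g_k\chi_k'=g_k\chi_k$, it follows that
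\[
[g_k(A),X_0]=[g_k(A),\chi_k(A)X_0\chi_k(A)].
\]
For $\vert u \vert \leq M-1$ the function $\rho(u)$ agrees with its $M$-periodisation $\sum_\gamma b_\gamma e^{2\pi i\gamma \cdot u/M}$, and $\sum_\gamma \vert b_\gamma \vert^p<\infty$. Comparing symbols gives
\[
\chi_k(A)X_0\chi_k(A)=\sum_{\gamma \in \Z^d} b_\gamma \theta_{2\pi\gamma/M}\big( \chi_k(A)X\chi_k(A) \big).
\]
The maps $\theta_t$ are isometries of $S_p$ and commute with $[g_k(A),\cdot\,]$. So the definition of $\lambda_k$ yields
\begin{equation}\label{Eqn=Near}
\Vert [g(A),X_0] \Vert_p^p \preceq \sum_{l=1}^d \sum_k \lambda_k^p \Vert \chi_k(A)V_l\chi_k(A) \Vert_p^p.
\end{equation}
For $V=\xi\eta^*$, the H\"older and Cauchy--Schwarz inequalities give
\[
\sum_k \lambda_k^p \Vert \chi_k(A)V\chi_k(A) \Vert_p^p \leq \Vert \lambda \Vert_{\ps}^p \Big( \sum_k \Vert \chi_k(A)\xi \Vert \Vert \chi_k(A)\eta \Vert \Big)^p \leq \Vert \lambda \Vert_{\ps}^p \Vert V \Vert_p^p.
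\]
By the Schmidt decomposition the resulting bound holds for all $V \in S_p$. Thus \eqref{Eqn=Near} is $\preceq \Vert \lambda \Vert_{\ps}^p D(A,X)^p$.

\emph{The off-diagonal part.} Here we estimate the two terms of $[g(A),X-X_0]$ separately. They are of the same form after taking adjoints. By \eqref{Eqn=Far} and the Schmidt decomposition it suffices to show that $\Vert g(A)Y \Vert_p \preceq \Vert \lambda \Vert_{\ps}$ for
\[
Y=\int (e^{it \cdot A}\xi)(e^{it \cdot A}\eta)^* \, d\nu(t).
\]
Here $\xi,\eta$ are unit vectors and $\nu$ is one of the $\nu_l$ or its complex conjugate.

Expand $\chi(x)e^{it \cdot x}=\sum_\gamma c_\gamma(t)e^{2\pi i\gamma \cdot x/M}$ on $(-M/2,M/2)^d$. Integration by parts gives $\vert c_\gamma(t) \vert \preceq (1+\vert t \vert)^m(1+\vert \gamma \vert)^{-m}$. Put
\[
\xi_{k,\gamma}=\lambda_k^{-1}g_k(A)e^{2\pi i\gamma \cdot (A-k)/M}\xi.
\]
For fixed $\gamma$ these vectors are mutually orthogonal, and
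\[
\sum_k \Vert \xi_{k,\gamma} \Vert^2 \preceq \sum_k \Vert \chi_k(A)\xi \Vert^2 \leq 1.
\]
Moreover $g_k(A)e^{it \cdot A}\xi=\lambda_k e^{it \cdot k}\sum_\gamma c_\gamma(t)\xi_{k,\gamma}$. Let $P_{k,\gamma}$ be the projection onto $\mathbb{C}\xi_{k,\gamma}$. Then $g(A)Y=\sum_\gamma \Lambda_\gamma Z_\gamma$, where
\[
\Lambda_\gamma=\sum_k \lambda_kP_{k,\gamma}, \qquad Z_\gamma=\int c_\gamma(t) \Big( \sum_k e^{it \cdot k}\xi_{k,\gamma} \Big)(e^{it \cdot A}\eta)^* \, d\nu(t).
\]
We have $\Vert \Lambda_\gamma \Vert_{\ps} \leq \Vert \lambda \Vert_{\ps}$ and $\Vert Z_\gamma \Vert_1 \preceq (1+\vert \gamma \vert)^{-m}$. H\"older's inequality and \eqref{Eqn=Triangle} finish the proof, because $mp>d$.
\end{proof}

\begin{corollary}\label{Cor=Sparse}
If $\phi \in C^m_c(\R^d)$, then $\Vert \phi_\alpha \Vert_{\lp} \preceq \Vert \alpha \Vert_{\ps}$ for all $\alpha \in \ell^{\ps}(\Z^d)$.
\end{corollary}

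\begin{proof}
Apply Proposition \ref{Prop=Local} to $g_k=\alpha_k\phi(\cdot-k)$, and use Lemma \ref{Lem=Bump} and \eqref{Eqn=Scale}.
\end{proof}

\subsection{Averaging over translations}
Let $N \geq 1$ be an integer and $\Omega=\{0,\ldots,N-1\}^d$. Let $g \in C^m(\R^d)$ have period $N$ in each variable, with Fourier series $g(x)=\sum_\gamma \widehat g(\gamma)e^{2\pi i\gamma \cdot x/N}$. For commuting unitaries $U$ we put
\[
g(U)=\sum_{\gamma \in \Z^d} \widehat g(\gamma)U^\gamma.
\]
This is the usual functional calculus when $g$ is viewed as a function on $\T^d$. We write $\tau_kg=g(\cdot+k)$, and $\Vert g \Vert_{C^m}$ for the largest supremum norm on $\R^d$ of a derivative of $g$ of order at most $m$.

\begin{proposition}\label{Prop=Average}
For all $N$, $g$ and $U$ as above and all bounded $X$,
\[
\frac{1}{N^d} \sum_{k \in \Omega} \Vert [(\tau_kg)(U),X] \Vert_p^p \preceq N \Vert g \Vert_{C^m}^p D(U,X)^p.
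\]
\end{proposition}

\begin{proof}
Write $D=D(U,X)$. The vectors $e_k(\beta)=N^{-d/2}e^{-2\pi ik \cdot \beta/N}$, $k \in \Omega$, form an orthonormal basis of $\ell^2(\Omega)$. The operator
\[
G=\sum_{k \in \Omega} e_ke_k^* \otimes (\tau_kg)(U)
\]
is the direct sum of the $(\tau_kg)(U)$. Hence $\Vert G \Vert \leq \Vert g \Vert_\infty$ and
\begin{equation}\label{Eqn=DirectSum}
\sum_{k \in \Omega} \Vert [(\tau_kg)(U),X] \Vert_p^p=\Vert [G,1 \otimes X] \Vert_p^p.
\end{equation}
We compute the entries of $G$ in the standard basis of $\ell^2(\Omega)$. The sum over $k$ selects the frequencies that are congruent to $\beta-\beta'$ modulo $N$, so
\[
\begin{split}
G_{\beta,\beta'} &= N^{-d}\sum_{k \in \Omega} \sum_{\gamma \in \Z^d} e^{2\pi ik \cdot (\gamma-\beta+\beta')/N} \, \widehat g(\gamma)U^\gamma \\
&= U^\beta \Big( \sum_{n \in \Z^d} \widehat g(\beta-\beta'+Nn)U^{Nn} \Big) U^{-\beta'}.
\end{split}
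\]
In other words $G=WG_0W^*$, where $W$ is the block diagonal unitary with entries $U^\beta$ and
\[
G_0=\sum_{n \in \Z^d} T_n \otimes U^{Nn}, \qquad T_n=\big( \widehat g(\beta-\beta'+Nn) \big)_{\beta,\beta' \in \Omega}.
\]

We claim that
\begin{equation}\label{Eqn=Toeplitz}
\Vert T_n \Vert \preceq (1+\vert n \vert)^{-m} \Vert g \Vert_{C^m}.
\end{equation}
The matrix $T_n$ is a submatrix of the operator of convolution by $\widehat g$ on $\ell^2(\Z^d)$. So $\Vert T_n \Vert \leq \Vert g \Vert_\infty$. For $\vert n \vert \geq 2$, the matrix $T_n$ does not change if we subtract from $g$ a trigonometric polynomial with frequencies $\vert \gamma \vert \leq N(\vert n \vert-1)$. As a function of $x$, such a polynomial may have any exponential type up to $2\pi(\vert n \vert-1)$ in each variable. By Jackson's theorem it can be chosen at uniform distance $\preceq (\vert n \vert-1)^{-m}\Vert g \Vert_{C^m}$ from $g$. This proves \eqref{Eqn=Toeplitz}.

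Next write $W^*(1 \otimes X)W=1 \otimes X+E$. The operator $E$ is block diagonal with entries $U^{-\beta}[X,U^\beta]$, $\beta \in \Omega$. By \eqref{Eqn=Power} we have $\Vert E \Vert_p^p \leq N^{d+1}D^p$. Also $\Vert T_n \Vert_p^p \leq N^d\Vert T_n \Vert^p$, since $T_n$ has $N^d$ rows. Therefore
\[
\begin{split}
\Vert [G,1 \otimes X] \Vert_p^p &\leq \Vert [G_0,E] \Vert_p^p+\sum_{n \in \Z^d} \Vert T_n \otimes [U^{Nn},X] \Vert_p^p \\
&\leq 2\Vert g \Vert_\infty^p N^{d+1}D^p+\sum_{n \in \Z^d} N^d \Vert T_n \Vert^p N\vert n \vert D^p.
\end{split}
\]
By \eqref{Eqn=Toeplitz} and $mp>d+1$ this is $\preceq N^{d+1}\Vert g \Vert_{C^m}^pD^p$. Now use \eqref{Eqn=DirectSum}.
\end{proof}

\subsection{Removing the average}
Bounding one term of the average by the whole sum would lose a factor $N^d$. For wavelet sums this loss can be avoided.

\begin{proposition}\label{Prop=Random}
Let $\phi \in C_c^m((-\frac12,\frac12)^d)$. For every $N \geq 1$, every sequence $\alpha$ of period $N$ in each variable, all commuting unitaries $U$ and all bounded $X$,
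\[
\Vert [\phi_\alpha(U),X] \Vert_p \preceq N^{1/p} \Vert \alpha \Vert_\infty D(U,X).
\]
\end{proposition}

\begin{proof}
We may assume that $D(U,X)<\infty$. Every point of the closed unit disc is the mean of two points of $\T$. So we may also assume that $\vert \alpha_k \vert=1$ for all $k$.

Let $(\omega_k)_{k \in \Omega}$ be independent and uniformly distributed on $\T$, and extend $\omega$ periodically to $\Z^d$. We have $\tau_k\phi_\omega=\phi_{\omega(\cdot+k)}$, and $\omega(\cdot+k)$ has the same law as $\omega$. Also $\Vert \phi_\omega \Vert_{C^m}=\Vert \phi \Vert_{C^m}$. Taking expectations in Proposition \ref{Prop=Average} therefore gives
\begin{equation}\label{Eqn=Expect}
\mathbb{E} \Vert [\phi_\omega(U),X] \Vert_p^p \preceq N D(U,X)^p.
\end{equation}
Choose $\chi \in C_c^\infty((-\frac12,\frac12)^d)$ with $0 \leq \chi \leq 1$ and $\chi=1$ on the support of $\phi$. Then \eqref{Eqn=Expect} also holds for $\chi$ in place of $\phi$. Distinct integer translates of the open unit cube are disjoint, so
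\[
\phi_\alpha=\phi_{\alpha\overline\omega} \cdot \chi_\omega
\]
for every $\omega$. By the Leibniz rule,
\[
\Vert [\phi_\alpha(U),X] \Vert_p^p \leq \Vert [\phi_{\alpha\overline\omega}(U),X] \Vert_p^p+\Vert \phi \Vert_\infty^p \Vert [\chi_\omega(U),X] \Vert_p^p.
\]
The sequence $\alpha\overline\omega$ has the same law as $\omega$. Take expectations and apply \eqref{Eqn=Expect} to both terms.
\end{proof}

\subsection{The main wavelet estimate}
Let $\alpha_1^* \geq \alpha_2^* \geq \ldots$ be the decreasing rearrangement of $(\vert \alpha_k \vert)_k$.

\begin{theorem}\label{Thm=Level}
Let $\phi \in C^m_c(\R^d)$. For every integer $N \geq 1$ and every $\alpha$ supported in $\{k \in \Z^d : \vert k \vert \leq N\}$,
\[
\Vert \phi_\alpha \Vert_{\lp} \preceq \Big( \sum_{n=1}^N (\alpha_n^*)^{\ps} \Big)^{1/\ps}.
\]
\end{theorem}

\begin{proof}
We first show that
\begin{equation}\label{Eqn=SupBound}
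\Vert \phi_\alpha \Vert_{\lp} \preceq N^{1/\ps} \Vert \alpha \Vert_\infty.
\end{equation}
Choose an integer $M$ such that $\phi$ is supported in $(-M/2,M/2)^d$. We split $\alpha$ over the cosets of $M\Z^d$ and rescale by \eqref{Eqn=Scale}. This reduces \eqref{Eqn=SupBound} to the case where $\phi$ is supported in $(-\frac12,\frac12)^d$. Then $\phi_\alpha$ is supported in $[-N'/4,N'/4]^d$, where $N'=8N$. Let $\alpha'$ be the $N'$-periodisation of $\alpha$.

Fix a smooth nondecreasing $\kappa:\R \to [-\frac12,\frac12]$ with $\kappa(t)=t$ for $\vert t \vert \leq \frac13$ and $\kappa(t)=\pm\frac12$ for $\pm t \geq 1$. For a tuple $A$ put $U_l=\exp(2\pi i\kappa(A_l/N'))$. Since $e^{2\pi i\kappa}+1 \in C_c^\infty(\R)$, Lemma \ref{Lem=Bump} in one variable gives
\[
D(U,X) \preceq N^{-1}D(A,X).
\]
Furthermore
\[
\phi_\alpha(x)=\phi_{\alpha'}\big( N'\kappa(x_1/N'),\ldots,N'\kappa(x_d/N') \big), \qquad x \in \R^d.
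\]
This is clear for $\vert x \vert \leq N'/3$, and otherwise both sides vanish. Hence $\phi_\alpha(A)=\phi_{\alpha'}(U)$. Proposition \ref{Prop=Random}, with period $N'$, now gives \eqref{Eqn=SupBound}, because $\frac1p-1=\frac{1}{\ps}$.

Finally write $\alpha=\alpha^{(1)}+\alpha^{(2)}$, where $\alpha^{(1)}$ consists of the $N$ entries of largest modulus. Then $\Vert \alpha^{(2)} \Vert_\infty \leq N^{-1/\ps}\Vert \alpha^{(1)} \Vert_{\ps}$. Apply Corollary \ref{Cor=Sparse} to $\alpha^{(1)}$ and \eqref{Eqn=SupBound} to $\alpha^{(2)}$.
\end{proof}

\section{Wavelet decomposition and main result}\label{Sect=Main}

We now apply Theorem \ref{Thm=Level} to the terms of the expansion \eqref{Eqn=Expansion}.

\begin{lemma}\label{Lem=Levels}
Let $f$ be uniformly continuous, $J \geq 0$ and $\ps \leq a \leq \infty$. Let $A$ be a tuple with joint spectrum in $K=[-2^J,2^J]^d$. Then for $j \geq -J$,
\begin{equation}\label{Eqn=LevelJ}
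\Vert [f_j(A),X] \Vert_p \preceq 2^j \, 2^{(j+J)(\frac{1}{\ps}-\frac1a)} \Vert \alpha_j \Vert_a D(A,X).
\end{equation}
Moreover,
\begin{equation}\label{Eqn=Coarse}
\Vert [(\Pi_{-J}f)(A),X] \Vert_p \preceq \min\big( \Vert \nabla f \Vert_\infty, 2^{-J}\Vert f \Vert_\infty \big) D(A,X),
\end{equation}
where $\Vert \nabla f \Vert_\infty=\infty$ if $f$ is not Lipschitz.
\end{lemma}

\begin{proof}
There is an integer $L$, depending only on the wavelets, such that $\psi^e(2^j \cdot-k)$ vanishes on $K$ unless $\vert k \vert \leq N:=L2^{j+J}$. Discarding the other terms of $f_j$ does not change $f_j(A)$. By H\"older's inequality,
\[
\Big( \sum_{n=1}^N (\alpha_n^*)^{\ps} \Big)^{1/\ps} \leq N^{\frac{1}{\ps}-\frac1a}\Vert \alpha \Vert_a
\]
for every sequence $\alpha$. So \eqref{Eqn=LevelJ} follows from Theorem \ref{Thm=Level} and \eqref{Eqn=Scale}.

The integer translates of $\psi^0$ sum to $1$. Hence on $K$ we have
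\[
\Pi_{-J}f=f(0)+\sum_{\vert k \vert \leq L} \big( \alpha^0_{-J,k}-f(0) \big) \psi^0(2^{-J} \cdot-k).
\]
Since $\int \psi^0=1$, the coefficients in this sum are $\preceq \min(2^J\Vert \nabla f \Vert_\infty,\Vert f \Vert_\infty)$. Lemma \ref{Lem=Bump} and \eqref{Eqn=Scale} give \eqref{Eqn=Coarse}.
\end{proof}

\begin{theorem}\label{Thm=Main}
Let $d \geq 1$ and $0<p<1$.
\begin{enumerate}
\item Let $\ps \leq a \leq \infty$ and $s_a=\frac1p+\frac{d-1}{a}$. For all $f \in B^{s_a}_{a,p}(\R^d)$ and all tuples $A,B$ with joint spectra in $[-1,1]^d$,
\[
\Vert f(A)-f(B) \Vert_p \preceq \Vert f \Vert_{B^{s_a}_{a,p}} \max_l \Vert A_l-B_l \Vert_p.
\]
\item For all Lipschitz $f \in \dot B^{1+d/\ps}_{\ps,p}(\R^d)$ and all tuples $A,B$,
\[
\Vert f(A)-f(B) \Vert_p \preceq \Big( \Vert \nabla f \Vert_\infty+\Vert f \Vert_{\dot B^{1+d/\ps}_{\ps,p}} \Big) \max_l \Vert A_l-B_l \Vert_p.
\]
\end{enumerate}
The corresponding estimates of $\Vert [f(A),X] \Vert_p$ by $D(A,X)$ hold as well.
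\end{theorem}

\begin{proof}
By \eqref{Eqn=TwoByTwo} it suffices to prove the commutator estimates. Let $f$ be Lipschitz and let the joint spectrum of $A$ lie in $[-2^J,2^J]^d$. Then \eqref{Eqn=Expansion}, \eqref{Eqn=Triangle} and Lemma \ref{Lem=Levels} give
\[
\Vert [f(A),X] \Vert_p^p \preceq \Big( \Vert \nabla f \Vert_\infty^p+\sum_{j \geq -J} 2^{jp} \, 2^{(j+J)p(\frac{1}{\ps}-\frac1a)} \Vert \alpha_j \Vert_a^p \Big) D(A,X)^p.
\]
For (1) take $J=0$. We have $1+\frac{1}{\ps}-\frac1a=s_a-\frac da$, so the sum is $\preceq \Vert f \Vert^p_{B^{s_a}_{a,p}}$ by Theorem \ref{Thm=Besov}. As $s_a-\frac da \geq 1$, the space $B^{s_a}_{a,p}$ embeds into $B^1_{\infty,1}$. Its elements are therefore Lipschitz, with $\Vert \nabla f \Vert_\infty \preceq \Vert f \Vert_{B^{s_a}_{a,p}}$.

For (2) take $a=\ps$. The sum is then at most $\sum_{j \in \Z} 2^{jp}\Vert \alpha_j \Vert_{\ps}^p$, whatever the value of $J$. Theorem \ref{Thm=Besov} applies again.
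\end{proof}

If $s>s_a$, or $s=s_a$ and $b \leq p$, then $B^s_{a,b}$ embeds into $B^{s_a}_{a,p}$. So the positive half of Theorem \ref{Thm=Intro} is proved. Since $s_\infty$ does not depend on $d$, one may add variables at no cost in smoothness. This gives the unitary case.

\begin{corollary}\label{Cor=Torus}
For all $f \in B^{1/p}_{\infty,p}(\T^d)$ and all $d$-tuples $U,V$ of commuting unitaries,
\[
\Vert f(U)-f(V) \Vert_p \preceq \Vert f \Vert_{B^{1/p}_{\infty,p}(\T^d)} \max_l \Vert U_l-V_l \Vert_p.
\]
\end{corollary}

\begin{proof}
Take $\eta \in C_c^\infty((\frac12,2))$ with $\eta(1)=1$. Define $F$ on $\mathbb{C}^d=\R^{2d}$ by
\[
F(z)=f\Big( \frac{z_1}{\vert z_1 \vert},\ldots,\frac{z_d}{\vert z_d \vert} \Big) \prod_{l=1}^d \eta(\vert z_l \vert).
\]
The linear map $f \mapsto F$ is bounded for the $C^0$- and $C^m$-norms. By real interpolation it is bounded from $B^{1/p}_{\infty,p}(\T^d)$ to $B^{1/p}_{\infty,p}(\R^{2d})$. Apply Theorem \ref{Thm=Main}(1) in dimension $2d$ to $F$ and the real and imaginary parts of the unitaries.
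\end{proof}

For less regular $f$ one obtains decay of singular values, again at a rate that does not depend on $d$. For related estimates with $p=1$ or $d=1$ see \cite{APPS,NP,MS}.

\begin{corollary}
Let $0<s<1/p$ and $f \in B^s_{\infty,\infty}(\R^d)$. Let $A,B$ be tuples with joint spectra in $[-1,1]^d$, and put $\delta=\max_l \Vert A_l-B_l \Vert_p$. Then
\[
\mu_n(f(A)-f(B)) \preceq \Vert f \Vert_{B^s_{\infty,\infty}} \, \delta^{sp} (n+1)^{-s}, \qquad n \geq 0.
\]
\end{corollary}

\begin{proof}
Assume that $\Vert f \Vert_{B^s_{\infty,\infty}}=1$ and $\delta>0$. If $n+1<\delta^p$ the claim follows from $\Vert f \Vert_\infty \preceq 1$. Otherwise choose $j_0 \geq 0$ with $2^{j_0}\delta^p \leq n+1<2^{j_0+1}\delta^p$, and put $g=\Pi_0f+\sum_{0 \leq j<j_0}f_j$. We have $\Vert \alpha_j \Vert_\infty \preceq 2^{-js}$, so $\Vert f-g \Vert_\infty \preceq 2^{-j_0s}$. Lemma \ref{Lem=Levels} with $J=0$ and $a=\infty$ gives $\Vert g(A)-g(B) \Vert_p^p \preceq 2^{j_0(1-sp)}\delta^p$. Thus
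\[
\mu_n(f(A)-f(B)) \leq (n+1)^{-1/p}\Vert g(A)-g(B) \Vert_p+2\Vert f-g \Vert_\infty \preceq 2^{-j_0s}. \qedhere
\]
\end{proof}

\section{Lower bounds}\label{Sect=Lower}

\subsection{Optimality of the Besov exponents}
The extremal functions concentrate along a line. One example serves for all $a$.

\begin{theorem}\label{Thm=Sharp}
There is a compactly supported continuous function that is not $S_p$-Lipschitz on $[-1,1]^d$, but belongs to $B^{s_a}_{a,b}(\R^d)$ for all $\ps \leq a \leq \infty$ and all $b>p$.
\end{theorem}

\begin{proof}
Choose $k_0 \in \Z$ with $w_0(k_0) \neq 0$. For a large integer $j_0 \geq 3$ put
\[
f(x)=\sum_{j \geq j_0} (j2^j)^{-1/p} \sum_{0 \leq k<2^{j-3}} w_1(2^jx_1-k) \prod_{l=2}^d w_0(2^jx_l+k_0).
\]
This is a uniformly convergent wavelet series, and $2^{j(s_a-d/a)}\Vert \alpha_j \Vert_a$ is a constant multiple of $j^{-1/p}$ for $j \geq j_0$. By Theorem \ref{Thm=Besov}, $f \in B^{s_a}_{a,b}$ for all $b>p$.

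For $j_0$ large, $g(t)=f(t,0,\ldots,0)$ is supported in $(-\frac14,\frac14)$. At level $j$ it has $2^{j-3}$ wavelet coefficients equal to $w_0(k_0)^{d-1}(j2^j)^{-1/p}$. Since $\sum_j 1/j=\infty$, Theorem \ref{Thm=Besov} in one variable shows that $g \notin B^{1/p}_{p,p}(\R)$. Define $\widetilde g(e^{2\pi it})=g(t)$ for $\vert t \vert \leq \frac12$. Then $\widetilde g \notin B^{1/p}_{p,p}(\T)$.

Suppose that $f$ is $S_p$-Lipschitz on $[-1,1]^d$. Using tuples of the form $(A_1,0,\ldots,0)$, we see that $g$ is $S_p$-Lipschitz on $[-1,1]$. Take a smooth $h:\T \to [-1,1]$ with $h(e^{2\pi it})=t$ for $\vert t \vert \leq \frac13$. Take also a smooth $\zeta$ on $\T$ such that $\zeta(e^{2\pi it})$ equals $1$ for $\vert t \vert \leq \frac14$ and $0$ for $\frac13 \leq \vert t \vert \leq \frac12$. Then $\widetilde g=\zeta \cdot (g \circ h)$. By \eqref{Eqn=Smooth} and \eqref{Eqn=TwoByTwo}, both $h$ and $\zeta$ satisfy an $S_p$-Lipschitz estimate for unitaries. Hence so do $g \circ h$ and the product $\widetilde g$. This contradicts Theorem \ref{Thm=Peller}.
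\end{proof}

The function just constructed also lies in $B^s_{a,b}$ for all $s<s_a$ and all $b$. This completes the proof of Theorem \ref{Thm=Intro}.

\subsection{Failure of the Schur multiplier representation}\label{Sect=NoSchur}
We use a counting argument of the kind common in complexity theory. A representation \eqref{Eqn=Rep} by multipliers of small norm allows one to recover most values of the function from a small Gram matrix.

\begin{lemma}\label{Lem=Count}
There are $c>0$ and $n_0$, depending only on $d$ and $p$, with the following property. If $\Gamma \subseteq [0,1]^d$ has $n \geq n_0$ points, then there is $u:\Gamma \to \{-1,1\}$ such that every representation \eqref{Eqn=Rep} of $u$ on $\Gamma$ satisfies
\[
\max_l \Vert \Phi_l \Vert_{\mult} \geq c \Big( \frac{n}{\log n} \Big)^{1/(2\ps)}.
\]
\end{lemma}

\begin{proof}
Let $r=\lfloor c_1(n/\log n)^{1/2} \rfloor$ and $L=c_2r^{1/\ps}$, with $c_1,c_2 \in (0,1)$ to be chosen. Call $u:\Gamma \to \{-1,1\}$ \emph{tame} if it has a representation with $\Vert \Phi_l \Vert_{\mult} \leq L$ for all $l$. We show that there are fewer than $2^n$ tame functions when $n$ is large. Give $\Gamma$ the uniform probability measure, and let $\Vert \cdot \Vert$ be the norm of $L^2(\Gamma)$.

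Let $u$ be tame and fix such a representation. The integral operator with kernel $\Phi_l$ is the entrywise product of $\Phi_l$ with a rank one projection. So its $S_p$-norm is at most $L$. Choose a subspace $H \subseteq L^2(\Gamma)$ of dimension $dr$ that contains the first $r$ left singular vectors of each of these $d$ operators. Let $P$ be the projection onto $H$, and put $E_l(\cdot,y)=(1-P)\Phi_l(\cdot,y)$. Then
\begin{equation}\label{Eqn=Tail}
\frac1n \sum_{y \in \Gamma} \Vert E_l(\cdot,y) \Vert^2 \leq \sum_{k \geq r} \mu_k(\Phi_l)^2 \leq L^2r^{1-2/p}=\frac{c_2^2}{r}.
\end{equation}
Fix an orthonormal basis $(v_k)$ of $H$ and consider the list of functions
\begin{equation}\label{Eqn=List}
1, \quad u, \quad v_k, \quad x_lv_k \qquad (1 \leq k \leq dr, \; 1 \leq l \leq d).
\end{equation}
It has $q=2+(d+1)dr$ members. Let $H'$ be its span. For $y \in \Gamma$ and $t \in \{-1,1\}$ define
\[
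\varepsilon(y,t)=\min \Big\{ \Big\Vert u-t-\sum_{l=1}^d (x_l-y_l)F_l \Big\Vert^2 : F_l \in H, \; \Vert F_l \Vert \leq L \Big\}.
\]

First take $t=u(y)$. The choice $F_l=P\Phi_l(\cdot,y)$ is admissible because $\vert \Phi_l \vert \leq L$. It gives $\varepsilon(y,u(y)) \leq d\sum_l \Vert E_l(\cdot,y) \Vert^2$. By \eqref{Eqn=Tail} and Chebyshev's inequality, outside a set of measure $1/20$ we have
\[
\varepsilon(y,u(y)) \leq \frac{20d^2c_2^2}{r} \leq \frac{1}{10q}.
\]
The last inequality fixes $c_2$, depending only on $d$.

Next take $t=-u(y)$. The reproducing kernel of $H'$ has mean $\dim H' \leq q$ on the diagonal. So for $y$ outside a set of measure $1/20$, all $R \in H'$ satisfy $\vert R(y) \vert^2 \leq 20q\Vert R \Vert^2$. The function inside the norm in the definition of $\varepsilon(y,-u(y))$ lies in $H'$, and it takes the value $2u(y)$ at $x=y$. Hence $\varepsilon(y,-u(y)) \geq \frac{1}{5q}$ for these $y$. Altogether,
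\begin{equation}\label{Eqn=Gap}
\varepsilon(y,-u(y))-\varepsilon(y,u(y)) \geq \frac{1}{10q} \quad \text{for all $y$ outside a set of measure } \frac{1}{10}.
\end{equation}

Let $\mathcal G$ be the Gram matrix of the list \eqref{Eqn=List}. Its entries have modulus at most $1$. The number $\varepsilon(y,t)$ is the minimum of the quadratic form of $\mathcal G$ over a set of coefficient vectors that depends on $y,t,r,L$ but not on $u$. These vectors have $\ell^1$-norm at most $2+2d\sqrt{dr}\,L$. So there is $C$, depending only on $d$ and $p$, such that changing the entries of $\mathcal G$ by at most $n^{-C}$ changes each $\varepsilon(y,t)$ by less than $\frac{1}{20q}$. By \eqref{Eqn=Gap}, two tame functions whose Gram matrices are this close agree outside a set of measure $1/5$.

The possible Gram matrices can be divided into at most $n^{C'q^2}$ classes of entrywise diameter at most $n^{-C}$, where $C'$ depends only on $d$ and $p$. Choose $c_1$ so small that $n^{C'q^2} \leq 2^{n/10}$ for large $n$. Each class corresponds to at most $\sum_{k \leq n/5} \binom nk \leq 2^{3n/4}$ tame functions. Hence there are at most $2^{17n/20}$ tame functions.
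\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm=NoSchur}]
Choose $\sigma$ with $s<\sigma<\frac{d}{2\ps}$, and $\chi \in C_c^\infty((-\frac12,\frac12)^d)$ with $\chi(0)=1$. Put $N_j=2^{j^2}$ and $\Gamma_j=N_j^{-1}\{0,\ldots,N_j-1\}^d$. For $j \geq j_0$, with $j_0$ large, let $u_j$ be the function on $\Gamma_j$ given by Lemma \ref{Lem=Count}. Set
\[
g_j(x)=\sum_{y \in \Gamma_j} u_j(y)\chi(N_j(x-y)), \qquad f(x)=\sum_{j \geq j_0} N_j^{-\sigma} g_j\big( 2^{j+2}(x-2^{-j}e_1) \big),
\]
where $e_1=(1,0,\ldots,0)$. The function $g_j$ extends $u_j$ and is supported in $[-1,1]^d$. So the terms of $f$ have disjoint supports inside $[-1,1]^d$. The $j$-th term has $B^s_{\infty,\infty}$-norm $\preceq N_j^{-\sigma}(2^jN_j)^s$, which is summable. Thus $f \in B^s_{\infty,\infty}$.

Suppose that $f$ has a representation \eqref{Eqn=Rep} on $[-1,1]^d$ with $\Vert \Phi_l \Vert_{\mult} \leq L$ for all $l$. Restrict it to $2^{-j}e_1+2^{-j-2}\Gamma_j$. This gives a representation of $u_j$ on $\Gamma_j$ with multipliers of norm at most $N_j^\sigma L$. By Lemma \ref{Lem=Count},
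\[
N_j^\sigma L \geq c \Big( \frac{N_j^d}{d\log N_j} \Big)^{1/(2\ps)},
\]
which is false for large $j$.

If $d(1-p)>2$, then $\frac1p<\frac{d}{2\ps}$, and after increasing $s$ we may assume that $s>\frac1p$. Then $f$ is $S_p$-Lipschitz on $[-1,1]^d$ by Theorem \ref{Thm=Intro}.
\end{proof}

\section{Discussion}\label{Sect=Discussion}

Theorem \ref{Thm=Intro} decides the problem on the Besov scale for $a \geq \ps$. For $a<\ps$ the critical smoothness is $1+d/a$. Indeed, $B^{1+d/a}_{a,p}$ embeds into $B^{1+d/\ps}_{\ps,p}$, while for $s<1+d/a$ the space $B^s_{a,b}$ contains continuous functions that are not Lipschitz on $[-1,1]^d$. We have not determined the best $b$ in this range. Nor do we describe all $S_p$-Lipschitz functions. For $a=\infty$ the bound on the spectra cannot be dropped, in view of the periodic examples of \cite{MS}.

The case $a=\infty$ of Theorem \ref{Thm=Main}(1) needs only Lemma \ref{Lem=Bump} and the estimate \eqref{Eqn=SupBound}. Their proofs make no use of rank one operators. That case, and with it Corollary \ref{Cor=Torus}, therefore holds with the same proof in the noncommutative $L^p$-space of any semifinite von Neumann algebra.

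Theorem \ref{Thm=NoSchur} shows that the smoothness needed for a Schur multiplier representation grows linearly with $d$. It separates this property from the Lipschitz property only when $d(1-p)>2$. The counting argument does not exploit that the factors $x_l-y_l$ are small near the diagonal, so this range may not be optimal.

\begin{question}
Let $d \geq 2$ and $d(1-p) \leq 2$. Does every $S_p$-Lipschitz function on $[-1,1]^d$ have a representation \eqref{Eqn=Rep} by Schur multipliers of $S_p$?
\end{question}

\end{document}
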